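\documentclass{amsart}
\usepackage[left=1.3in,right=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\Suma}{\sum_{\alpha\in R_+}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\DT}{\mathcal{D}_k}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Isoperimetric inequalities for Dunkl operators]{Isoperimetric and Endpoint Sobolev Inequalities for Dunkl Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the isoperimetric problem for the perimeter defined by the Dunkl gradient, for every root system and all multiplicities $k\geq 1/2$, and in large rank for much smaller ones. Among all measurable sets, the only minimisers are balls with centre fixed by the reflection group. For all multiplicities we also settle the $L^1$ Sobolev inequality. Contrary to a claim in the literature, it fails on the line. It holds in every higher dimension, in Lorentz form, as one case of a characterisation of the elliptic Dunkl systems that admit an $L^1$ estimate.
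\end{abstract}

\maketitle

\section{Introduction}

In Euclidean space, the isoperimetric inequality and the Sobolev inequality
$$\norm{f}_{N/(N-1)}\leq C\norm{\nabla f}_1$$
are equivalent, by the coarea formula. We study both for the Dunkl gradient $\nabla_k$. This operator is nonlocal and has no coarea formula, and the two problems turn out to have different answers.

Let $R$ be a root system in $\RR^N$ with reflection group $G$ and multiplicities $k_\alpha>0$. Let $\diff\mu_k=w_k\diff x$ be the Dunkl measure and $d=N+2\gamma$ its homogeneous dimension (see Section 2). The inequality
\begin{equation}\label{sob}
\norm{f}_{pd/(d-p)}\leq C\norm{\nabla_kf}_p\qquad\forall f\in C_c^\infty(\RR^N)
\end{equation}
holds for $1<p<d$ by \cite{AS}. The endpoint $p=1$ and the associated isoperimetric problem were taken up by Velicu \cite{V}. He showed that the weighted area $\int_{\partial\Omega}w_k$ is minimised, at fixed volume, by the part of a ball lying in one Weyl chamber. Inside a chamber this is a case of the theorem of Cabr\'e, Ros-Oton and Serra \cite{CRS}. The weighted area ignores the difference terms of $\nabla_k$, and the walls cost nothing. This accounts for the factor $|G|^{1/d}$ between the upper and lower bounds for the Sobolev constant in \cite{V}.

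The perimeter that belongs to $\nabla_k$ is the total variation of $\nabla_k\1_\Omega$. Following De Giorgi's definition, we put
$$\Per_k(\Omega)=\sup\left\{\int_\Omega\Div_k\Phi\diff\mu_k:\ \Phi\in C_c^\infty(\RR^N;\RR^N),\ |\Phi|\leq1\right\},$$
where $\Div_k$ is the Dunkl divergence. (Different, fractional perimeters are studied in \cite{LW}.) Our first result shows that for this perimeter the whole factor $|G|^{1/d}$ is recovered. We write $B$ for the open unit ball.

\begin{thm}[Isoperimetric inequality]\label{iso}
Suppose that $k_\alpha\geq1/2$ for all $\alpha\in R$ or, more generally, that $k_\alpha\geq\kappa_\alpha$, where $\kappa_\alpha\leq1/2$ is defined in \eqref{kappa}. Then every measurable $\Omega\subset\RR^N$ with $0<\mu_k(\Omega)<\infty$ satisfies
$$\Per_k(\Omega)\geq d\,\mu_k(B)^{1/d}\mu_k(\Omega)^{1-1/d}.$$
Equality holds if and only if $\Omega$ is, up to a null set, a ball whose centre is fixed by $G$.
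\end{thm}

No symmetry is assumed of $\Omega$. The hypothesis covers all multiplicities coming from symmetric spaces, and for $A_{n-1}$ the threshold is $\kappa_\alpha=O((\log n)^2/n)$. Our proof does not reach multiplicities below the threshold, and we leave that case open.

We use mass transport, as in Gromov's proof of the classical inequality (see \cite{FMP}), together with the weighted mean inequality used in \cite{V,CRS}. The new point is the treatment of sets that are not invariant. We fold $\Omega$ into one chamber and transport the resulting density. If $\Omega$ meets an orbit in a subset $S\subset G$, this loses the factor $|S|/|G|$ in the Jacobian. On the other hand, each reflection leading out of $S$ doubles one term of the divergence. An edge-isoperimetric inequality on $G$ shows that the gain always covers the loss.

We now turn to functions. Theorem 1.1 of \cite{V} asserts \eqref{sob} for $p=1$ in every dimension. The argument uses that the Dunkl gradient of a truncation of $f$ equals $\nabla_kf$ or $0$ at each point, which is not true because of the difference terms. In fact the assertion is false on the line. For $N=1$ and $0\leq\eta\in C_c^\infty(0,\infty)$, the function $f(x)=\operatorname{sgn}(x)|x|^{-2k}\eta(|x|)$ has $\nabla_kf=|x|^{-2k}\eta'(|x|)$. Hence
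$$\norm{\nabla_kf}_1=2^{k+1}\int_0^\infty|\eta'|\diff x,\qquad
\norm{f}_q^q=2^{k+1}\int_0^\infty\eta^q\,\frac{\diff x}{x},\qquad q=\frac d{d-1}.$$
As $\eta$ approaches $\1_{(0,1)}$, the first quantity can be kept bounded while the second diverges.

The obstruction is that $\nabla_kf$ can approximate a point mass at the origin. We prove that it is the only one, for all elliptic systems. Let $A(\xi):\CC^l\to\CC^{l'}$ be a matrix of homogeneous polynomials of degree $m\geq1$, and let $A(T)$ be obtained by substituting the Dunkl operators. Call $A$ \emph{elliptic} if $A(\xi)$ is injective for all real $\xi\neq0$, and \emph{canceling} if $\bigcap_{\xi\neq0}A(\xi)\CC^l=\{0\}$.

\begin{thm}[Endpoint Sobolev inequality]\label{endpoint}
Let $k$ be any positive multiplicity, let $A$ be elliptic and let $q=d/(d-1)$. The inequality
\begin{equation}\label{vs}
\sum_{|\beta|=m-1}\norm{T^\beta u}_{q}\leq C\norm{A(T)u}_1\qquad\forall u\in C_c^\infty(\RR^N;\CC^l)
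\end{equation}
holds if and only if $A$ is canceling. In that case it also holds with the Lorentz norm of $L^{q,1}(\mu_k)$ on the left. In particular, \eqref{sob} holds for $p=1$ if and only if $N\geq2$.
\end{thm}

For $k=0$ and $N\geq2$ this is Van Schaftingen's theorem \cite{VS}, which grew out of work of Bourgain and Brezis \cite{BB}. The Lorentz form is due to Stolyarov \cite{St}; see also \cite{HS}. We use Stolyarov's theorem as an input and transfer it to the Dunkl setting. Finally, it was asked in \cite{V} whether $\norm{\nabla f}_p\leq\norm{\nabla_kf}_p$ for $p\neq2$. We show that this fails for every such $p\in(1,\infty)$.

Section 2 fixes notation, and Section 3 describes the Dunkl perimeter. In Section 4 we prove the inequality on $G$, and in Section 5 we prove Theorem \ref{iso}. Section 6 contains the proof of Theorem \ref{endpoint}, and Section 7 compares the two gradients.

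\section{Preliminaries}

We refer to \cite{H} for reflection groups and to \cite{R2} for Dunkl theory. Let $R\subset\RR^N$ be a non-empty reduced root system, not necessarily crystallographic or spanning, with $|\alpha|^2=2$ for all $\alpha\in R$. The reflections $\sigma_\alpha x=x-\ip{\alpha}{x}\alpha$ generate the finite group $G$. Fix a positive subsystem $R_+$ and the chamber
$$\Ch=\{x:\ip{\alpha}{x}>0\text{ for all }\alpha\in R_+\}.$$
The complement $U$ of the walls is the disjoint union of the sets $g\Ch$, $g\in G$.

The multiplicity $k$ is $G$-invariant. We take it to be positive, since roots of multiplicity zero can be discarded. Put
$$w_k(x)=\prod_{\alpha\in R_+}|\ip{\alpha}{x}|^{2k_\alpha},\qquad\gamma=\Suma k_\alpha,\qquad d=N+2\gamma>1.$$
Norms $\norm{\cdot}_p$ refer to $\mu_k$ unless another measure is shown. The Dunkl operators are
$$T_if(x)=\partial_if(x)+\Suma k_\alpha\alpha_i\frac{f(x)-f(\sigma_\alpha x)}{\ip{\alpha}{x}}.$$
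They commute, act continuously on the Schwartz space, and are skew-symmetric for $\mu_k$. We write $\nabla_k=(T_1,\dots,T_N)$ and $\Div_k\Phi=\sum_iT_i\Phi_i$.

The remaining facts are needed only in Section 6. By \cite{R1}, the Dunkl kernel has the form
\begin{equation}\label{rosler}
E_k(x,z)=\int e^{\ip{\eta}{z}}\diff\lambda_x(\eta),\qquad x\in\RR^N,\ z\in\CC^N,
\end{equation}
where $\lambda_x$ is a probability measure on $\{|\eta|\leq|x|\}$, weakly continuous in $x$. The Dunkl transform $\DT f(\xi)=c\int f(x)E_k(x,-i\xi)\diff\mu_k(x)$ is unitary on $L^2(\mu_k)$, preserves the Schwartz space, and turns $T_j$ into multiplication by $i\xi_j$. If $M$ is homogeneous of degree $0$ and smooth away from the origin, then $\DT^{-1}M\DT$ is bounded on $L^r(\mu_k)$ for $1<r<\infty$. This is a case of the multiplier theorem of \cite{DH}.

The heat semigroup $P_t=\DT^{-1}e^{-t|\xi|^2}\DT$ has the symmetric Markov kernel
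$$h_t(x,y)=c\,t^{-d/2}e^{-(|x|^2+|y|^2)/4t}E_k(x,y/2t).$$
By \cite[Theorem 4.1]{ADH} and the usual estimate for the volume of balls,
\begin{equation}\label{heat}
h_t(x,y)\leq Ct^{-N/2}\prod_{\alpha\in R_+}\big(\sqrt t+|\ip{\alpha}{y}|\big)^{-2k_\alpha}.
\end{equation}
In particular, $\norm{P_tf}_\infty\leq Ct^{-d/2p}\norm{f}_p$.

\section{The Dunkl perimeter}

For a measurable set $\Omega$ and $x\in U$, define
$$J_\Omega(x)=\Suma k_\alpha\frac{\1_\Omega(x)-\1_\Omega(\sigma_\alpha x)}{\ip{\alpha}{x}}\,\alpha.$$
If $\Omega$ has locally finite perimeter in $U$, with reduced boundary $\partial^*\Omega$ (see \cite{Ma}), put
$$\mathcal P(\Omega)=\int_{\partial^*\Omega\cap U}w_k\diff\mathcal H^{N-1}+\int_U|J_\Omega|\diff\mu_k.$$

\begin{lem}\label{structure}
If $\Per_k(\Omega)<\infty$, then $\Omega$ has locally finite perimeter in $U$ and $\Per_k(\Omega)\geq\mathcal P(\Omega)$. A ball of radius $r$ with centre fixed by $G$ has Dunkl perimeter $d\,\mu_k(B)r^{d-1}$.
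\end{lem}

\begin{proof}
Let $\Phi\in C_c^\infty(U;\RR^N)$. In the terms of $\Div_k\Phi$ that contain $\Phi(\sigma_\alpha x)$, substitute $x\mapsto\sigma_\alpha x$. Since $\nabla w_k=2w_k\Suma k_\alpha\alpha/\ip{\alpha}{x}$, we obtain
$$\int_\Omega\Div_k\Phi\diff\mu_k=\int_\Omega\Div(w_k\Phi)\diff x-\int_U\ip{J_\Omega}{\Phi}\diff\mu_k.$$
On $U$ the field $J_\Omega$ is locally bounded and $w_k$ is smooth and positive. Thus the distributional gradient $D\1_\Omega$ is a Radon measure on $U$, and $w_kD\1_\Omega+J_\Omega\mu_k$ has total variation at most $\Per_k(\Omega)$ there. The two summands are mutually singular, which proves the first claim.

Translations by $G$-fixed vectors preserve $\mu_k$ and commute with $\nabla_k$, so we may assume that the ball is $rB$. Approximate its indicator by smooth radial functions, for which $\nabla_k=\nabla$. This gives $\int_{rB}\Div_k\Phi\diff\mu_k=\int_{\partial(rB)}\ip{\Phi}{x/r}w_k\diff\mathcal H^{N-1}$ for every test field. The supremum is $\int_{\partial(rB)}w_k=d\,\mu_k(B)r^{d-1}$.
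\end{proof}

The nonlocal part is a sum of vectors, and these could in principle cancel. The next lemma shows that they do not. For $x\in\Ch$ let
$$S(x)=\{g\in G:gx\in\Omega\}.$$

\begin{lem}\label{jump}
For $x\in\Ch$, $y\in\overline\Ch$ and $S=S(x)$, we have
$$|y|\sum_{g\in G}|J_\Omega(gx)|\geq\sum_{g\in S}\Suma2k_\alpha\frac{\ip{\alpha}{y}}{\ip{\alpha}{x}}\,\1_{\{g\sigma_\alpha\notin S\}}.$$
\end{lem}

\begin{proof}
Each summand of $J_\Omega$ is even in $\alpha$, so we may sum over $gR_+$ instead of $R_+$. As $\sigma_{g\alpha}g=g\sigma_\alpha$, this gives
$$\ip{J_\Omega(gx)}{gy}=\Suma k_\alpha\frac{\ip{\alpha}{y}}{\ip{\alpha}{x}}\big(\1_S(g)-\1_S(g\sigma_\alpha)\big).$$
All terms are non-negative if $g\in S$, and all are non-positive if $g\notin S$. Take absolute values and sum over $g$. Each pair $\{g,g\sigma_\alpha\}$ with exactly one element in $S$ is counted twice.
\end{proof}

\section{Isoperimetry on the reflection group}

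Let $\rho=\frac12\Suma\alpha$. Then $\ip{a}{\rho}=1$ for every simple root $a$, so $\rho\in\Ch$. Let $H(\tau)=-\tau\log_2\tau-(1-\tau)\log_2(1-\tau)$ and $O_\alpha=G\alpha\cap R_+$. We define
\begin{equation}\label{kappa}
\kappa_\alpha=\frac1{2|O_\alpha|}\sum_{\beta\in O_\alpha}H\left(\frac1{1+\ip{\beta}{\rho}}\right)\leq\frac12.
\end{equation}
For $A_{n-1}$ this equals $\frac1{n(n-1)}\sum_{j=1}^{n-1}(n-j)H\big(\frac1{j+1}\big)=O((\log n)^2/n)$.

For $S\subset G$, let $\partial_\alpha S$ be the number of $g\in S$ with $g\sigma_\alpha\notin S$. The goal of this section is the following inequality.

\begin{thm}\label{edge}
Every non-empty $S\subset G$ satisfies
$$\Suma2\kappa_\alpha\,\partial_\alpha S\geq|S|\log_2\frac{|G|}{|S|}.$$
\end{thm}

For $G=\mathbb Z_2^N$ this is Harper's inequality on the cube \cite{Ha}. For general $G$, a bound without the logarithm is given in \cite{Si}.

We need to write the uniform measure on $G$ as a product of $|R_+|$ random reflections. For the symmetric group this was done by Angel and Holroyd \cite{AH}. The product below is the Yang--Baxter element of the graded Hecke algebra, and the operators in the proof come from its principal series \cite{Ch,O}. We include the argument in order to cover all finite reflection groups.

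Fix a reduced word $w_0=s_1\cdots s_M$ for the longest element, where $s_j=\sigma_{a_j}$ with $a_j$ simple. The roots $\beta_j=s_1\cdots s_{j-1}a_j$ list $R_+$ without repetition. Put $b_j=\ip{\beta_j}{\rho}>0$.

\begin{lem}\label{shuffle}
In the group algebra $\RR[G]$ we have
$$\frac{1+b_1s_1}{1+b_1}\cdots\frac{1+b_Ms_M}{1+b_M}=\frac1{|G|}\sum_{g\in G}g.$$
\end{lem}

\begin{proof}
For $\xi\in\RR^N$ define a linear operator on $\RR[G]$ by
$$L_\xi g=\ip{g\xi}{\rho}\,g-\sum_{\alpha\in R_+,\ g\alpha\notin R_+}\ip{\alpha}{\xi}\,g\sigma_\alpha.$$
Every $g\sigma_\alpha$ in the sum is shorter than $g$, so $L_\xi$ is triangular. The vectors $g^{-1}\rho$ are distinct. Hence for generic $\xi$ all the eigenvalues $\ip{g\xi}{\rho}$ are simple.

If $s=\sigma_a$ is a simple reflection, then
\begin{equation}\label{hecke}
L_\xi(Ys)=(L_{s\xi}Y)s-\ip{a}{\xi}Y\qquad\text{for all }Y\in\RR[G].
\end{equation}
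To see this, take $Y=g$. The terms with $\alpha\neq a$ match, because $s$ permutes $R_+\setminus\{a\}$. The root $a$ contributes $-\ip{a}{\xi}g$ to $L_\xi(gs)$ if $ga\in R_+$, and $\ip{a}{\xi}g$ to $(L_{s\xi}g)s$ otherwise.

Suppose that $L_\xi Y=\ip{v\xi}{\rho}Y$ for all $\xi$, for some $v\in G$. Let $b=\ip{va}{\rho}$, so that $\ip{vs\xi}{\rho}=\ip{v\xi}{\rho}-b\ip{a}{\xi}$. Then \eqref{hecke} gives
$$L_\xi\big(Y(1+bs)\big)=\ip{vs\xi}{\rho}\,Y(1+bs).$$
Starting from $Y=v=1$, we find that the product in the statement is an eigenvector with eigenvalue $\ip{w_0\xi}{\rho}=-\ip{\xi}{\rho}$.

On the other hand, $h^{-1}\rho=-\rho+\sum_{\alpha\in R_+,\,h\alpha\in R_+}\alpha$ for every $h\in G$. So the coefficient of $h$ in $L_\xi\sum_gg$ is
$$\ip{h\xi}{\rho}-\sum_{\alpha\in R_+,\ h\alpha\in R_+}\ip{\alpha}{\xi}=-\ip{\xi}{\rho}.$$
The two sides of the claimed identity are therefore proportional. Both have coefficients summing to $1$.
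\end{proof}

We identify functions on $G$ with elements of $\RR[G]$. For $f\geq0$ put $\Ent(f)=\sum_g\phi(f(g))$, where $\phi(z)=z\log_2z$.

\begin{lem}\label{twopoint}
For $f\geq0$, a reflection $t$ and $\tau\in[0,1]$, we have
$$\Ent(f)-\Ent\big((1-\tau)f+\tau ft\big)\leq\tfrac12H(\tau)\norm{f-ft}_{\ell^1}.$$
\end{lem}

\begin{proof}
A pair $\{g,gt\}$ on which $f$ takes the values $z\geq0$ and $z+\delta\geq z$ contributes
$$\phi(z)+\phi(z+\delta)-\phi(z+\tau\delta)-\phi(z+(1-\tau)\delta)$$
to the left side. Since $\phi'$ is concave, this is non-increasing in $z$. At $z=0$ it equals $\delta H(\tau)$. The same pair contributes $2\delta$ to $\norm{f-ft}_{\ell^1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{edge}]
Let $f=\1_S$ and $\tau_j=b_j/(1+b_j)$. Let $\pi_j$ be the product of the first $j$ factors in Lemma \ref{shuffle}, which is a probability measure on $G$. For $u\in G$ put $f_j=fu\pi_ju^{-1}$. Then $f_0=f$, and $f_M$ is the constant $|S|/|G|$. Moreover,
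$$f_j=(1-\tau_j)f_{j-1}+\tau_jf_{j-1}us_ju^{-1}.$$
By the triangle inequality and the invariance of the $\ell^1$ norm,
$$\norm{f_{j-1}-f_{j-1}us_ju^{-1}}_{\ell^1}\leq\sum_{v\in G}\pi_{j-1}(v)\norm{f-f\,(uv)s_j(uv)^{-1}}_{\ell^1}.$$
When $u$ is uniformly distributed, $(uv)s_j(uv)^{-1}$ is uniform on $\{\sigma_\alpha:\alpha\in O_{\beta_j}\}$. Also $\norm{f-f\sigma_\alpha}_{\ell^1}=2\partial_\alpha S$. Summing Lemma \ref{twopoint} over $j$ and averaging over $u$, we get
$$|S|\log_2\frac{|G|}{|S|}=\Ent(f_0)-\Ent(f_M)\leq\sum_{j=1}^M\frac{H(\tau_j)}{|O_{\beta_j}|}\sum_{\alpha\in O_{\beta_j}}\partial_\alpha S.$$
The $\beta_j$ list $R_+$ and $H(\tau_j)=H(1/(1+b_j))$, so the right side equals $\Suma2\kappa_\alpha\partial_\alpha S$.
\end{proof}

\section{The isoperimetric inequality}

By Lemma \ref{structure}, Theorem \ref{iso} follows from the next statement.

\begin{thm}\label{isoP}
Suppose that $k_\alpha\geq\kappa_\alpha$ for all $\alpha$. If $\Omega$ has locally finite perimeter in $U$ and $0<\mu_k(\Omega)<\infty$, then
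$$\mathcal P(\Omega)\geq d\,\mu_k(B)^{1/d}\mu_k(\Omega)^{1-1/d}.$$
Equality forces $\Omega$ to be, up to a null set, a ball with centre fixed by $G$.
\end{thm}

We first record an integration by parts in the chamber. Let $K=\overline{B\cap\Ch}$. For a convex function $\varphi$, we denote by $D^2\varphi$ its Alexandrov Hessian, which exists almost everywhere, and by $\Delta\varphi$ the trace of this matrix.

\begin{lem}\label{parts}
Let $\varphi:\RR^N\to\RR$ be convex with $\nabla\varphi\in K$ almost everywhere. If $F\subset\Ch$ has locally finite perimeter in $\Ch$ and $\mu_k(F)<\infty$, then
$$\int_F\left(\Delta\varphi+\Suma2k_\alpha\frac{\ip{\alpha}{\nabla\varphi}}{\ip{\alpha}{x}}\right)\diff\mu_k\leq\int_{\partial^*F\cap\Ch}w_k\diff\mathcal H^{N-1}.$$
\end{lem}

\begin{proof}
Suppose first that $\varphi$ is smooth. The integrand on the left is $w_k^{-1}\Div(w_k\nabla\varphi)$, and it is non-negative on $\Ch$. Let $\chi$ be smooth and non-decreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\chi_\delta(x)=\prod_{\alpha\in R_+}\chi(\ip{\alpha}{x}/\delta)$. Since $\nabla\varphi\in\overline\Ch$, we have $\ip{\nabla\chi_\delta}{\nabla\varphi}\geq0$.

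Let $\zeta_L\in C_c^\infty(\RR^N;[0,1])$ equal $1$ on $LB$, with $|\nabla\zeta_L|\leq2/L$. The Gauss--Green formula for the field $\chi_\delta\zeta_Lw_k\nabla\varphi$, together with $|\nabla\varphi|\leq1$, gives
$$\int_F\chi_\delta\zeta_L\Div(w_k\nabla\varphi)\diff x\leq\int_{\partial^*F\cap\Ch}w_k\diff\mathcal H^{N-1}+\frac2L\mu_k(F).$$
Let $\delta\to0$ and $L\to\infty$, and use Fatou's lemma.

In general, mollify $\varphi$. The mollifications are convex and have gradients in the convex set $K$. Their gradients and Laplacians converge almost everywhere to $\nabla\varphi$ and $\Delta\varphi$, so Fatou's lemma applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{isoP}]
Both sides are homogeneous of degree $d-1$ under dilations. We may thus assume that $\mu_k(\Omega)=\mu_k(B)$, and we must show that $\mathcal P(\Omega)\geq d\,\mu_k(\Omega)$.

\textbf{Step 1: folding and transport.} On $\Ch$ put $\theta(x)=|S(x)|/|G|$. Then
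$$\int_\Ch\theta\diff\mu_k=\frac{\mu_k(\Omega)}{|G|}=\mu_k(B\cap\Ch).$$
By the Brenier--McCann theorem \cite{Mc1}, the gradient of a convex function $\varphi$ pushes $\theta\mu_k|_\Ch$ forward to $\mu_k|_{B\cap\Ch}$. Replace $\varphi$ by the supremum of its affine minorants with slope in $K$. Up to a null set this does not change $\nabla\varphi$ on $\{\theta>0\}$. Now $\varphi$ is finite on $\RR^N$, and $\nabla\varphi\in K$ almost everywhere.

Put $r_\alpha(x)=\ip{\alpha}{\nabla\varphi(x)}/\ip{\alpha}{x}\geq0$. Almost everywhere on $\{\theta>0\}$ we have $\nabla\varphi\in B\cap\Ch$, and the Monge--Amp\`ere equation \cite[Theorem 4.4]{Mc2} reads
\begin{equation}\label{MA}
\det D^2\varphi\prod_{\alpha\in R_+}r_\alpha^{2k_\alpha}=\theta.
\end{equation}

\textbf{Step 2: the perimeter.} Apply Lemma \ref{parts}, with this one function $\varphi$, to each of the sets $\Ch\cap g^{-1}\Omega$. Apply Lemma \ref{jump} with $y=\nabla\varphi(x)$. Write $e_\alpha(g,x)=\1_{\{g\sigma_\alpha\notin S(x)\}}$ and
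$$X_g(x)=\Delta\varphi(x)+\Suma2k_\alpha\big(1+e_\alpha(g,x)\big)r_\alpha(x).$$
Adding the estimates, we obtain
\begin{equation}\label{master}
\mathcal P(\Omega)\geq\int_\Ch\sum_{g\in S(x)}X_g(x)\diff\mu_k+\int_\Ch(1-|\nabla\varphi(x)|)\sum_{g\in G}|J_\Omega(gx)|\diff\mu_k.
\end{equation}

\textbf{Step 3: the estimate on an orbit.} Fix $x$ at which $S=S(x)$ is non-empty and \eqref{MA} holds. Use the weighted inequality of arithmetic and geometric means, with weight $1$ on each eigenvalue of $D^2\varphi$ and weight $2k_\alpha$ on $(1+e_\alpha)r_\alpha=2^{e_\alpha}r_\alpha$. The weights sum to $d$, so \eqref{MA} gives
$$X_g\geq d\left(\theta\cdot2^{\sum_\alpha2k_\alpha e_\alpha(g,x)}\right)^{1/d}.$$
We have $\sum_{g\in S}e_\alpha(g,x)=\partial_\alpha S$. By Jensen's inequality, the hypothesis $k_\alpha\geq\kappa_\alpha$ and Theorem \ref{edge},
$$\frac1{|S|}\sum_{g\in S}X_g\geq d\left(\frac{|S|}{|G|}\cdot2^{\sum_\alpha2k_\alpha\partial_\alpha S/|S|}\right)^{1/d}\geq d.$$
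The first integral in \eqref{master} is therefore at least $d\int_\Ch|S(x)|\diff\mu_k=d\,\mu_k(\Omega)$. The second is non-negative, and the inequality is proved.

\textbf{Step 4: equality.} If equality holds, the second integral in \eqref{master} vanishes. Since $|\nabla\varphi|<1$ almost everywhere on $\{\theta>0\}$, at almost all such points $J_\Omega(gx)=0$ for every $g$. Lemma \ref{jump} with $y=x$ then shows that $S(x)$ is stable under all reflections, so $S(x)=G$. Hence $\Omega$ is $G$-invariant up to a null set.

Equality in Step 3 now forces $r_\alpha=1$ almost everywhere on $\Omega\cap\Ch$, for every $\alpha$. If $R$ spans $\RR^N$, this says that $\nabla\varphi(x)=x$. Thus $\Omega\cap\Ch\subset B$ up to a null set, and comparing measures gives $\Omega=B$.

In general, $\Omega\cap\Ch$ has the same weighted volume and the same weighted relative perimeter in $\Ch$ as $B\cap\Ch$. The function $w_k^{1/2\gamma}$ is concave and homogeneous of degree one on the convex cone $\Ch$. For such weights, \cite[Proposition 1.2]{CGPRS} states that the only sets with this property are intersections of the cone with balls centred on the largest linear subspace in its closure. Here that subspace is the fixed space of $G$.
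\end{proof}

We obtain a sharp $L^1$ Sobolev inequality, valid also for $N=1$, in which the difference terms are kept separate.

\begin{cor}
If $k_\alpha\geq\kappa_\alpha$ for all $\alpha$, then every $f\in C_c^\infty(\RR^N)$ satisfies
$$d\,\mu_k(B)^{1/d}\norm{f}_{d/(d-1)}\leq\norm{\nabla f}_1+\sqrt2\Suma k_\alpha\norm{\frac{f-f\circ\sigma_\alpha}{\ip{\alpha}{\cdot}}}_1.$$
The constant on the left is optimal.
\end{cor}

\begin{proof}
Let $\Omega_t=\{|f|>t\}$. By the Euclidean coarea formula and the bound
$$\int_0^\infty|\1_{\Omega_t}(x)-\1_{\Omega_t}(\sigma_\alpha x)|\diff t\leq|f(x)-f(\sigma_\alpha x)|,$$
the right side is at least $\int_0^\infty\mathcal P(\Omega_t)\diff t$. Now use Theorem \ref{isoP} and Minkowski's inequality $\norm{f}_{d/(d-1)}\leq\int_0^\infty\mu_k(\Omega_t)^{1-1/d}\diff t$. Radial approximations of $\1_B$ show optimality.
\end{proof}

\section{Endpoint Sobolev inequalities}

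In this section $k$ is any positive multiplicity. Let $W$ be a smooth map from the unit sphere of $\RR^N$ to the Grassmannian of subspaces of $\CC^{l'}$ of a fixed dimension, and assume that
$$\bigcap_{|\zeta|=1}W(\zeta)=\{0\}.$$
For $0<a<d$ let $I_a=\Gamma(a/2)^{-1}\int_0^\infty t^{a/2-1}P_t\diff t$ be the Dunkl--Riesz potential. We will deduce Theorem \ref{endpoint} from the following Besov space estimate.

\begin{thm}\label{besov}
Let $F\in L^1(\mu_k;\CC^{l'})$ satisfy $\DT F(\xi)\in W(\xi/|\xi|)$ for all $\xi\neq0$. Then, for $1<p\leq2$,
\begin{equation}\label{besovineq}
\int_0^\infty t^{d/2p'}\norm{P_tF}_p\frac{\diff t}t\leq C\norm{F}_1.
\end{equation}
Moreover, $\norm{I_aF}_{L^{d/(d-a),1}(\mu_k)}\leq C\norm{F}_1$ for $0<a<d$. The constants do not depend on $F$.
\end{thm}

For $N\geq2$, the choice $W(\zeta)=\zeta^\perp$ gives the Bourgain--Brezis inequality for fields with $\Div_kF=0$.

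The Euclidean input is \cite[Theorem 1.1]{St}: if $f\in L^1(\diff x;\CC^{l'})$ has Fourier transform in $W(\xi/|\xi|)$ at every $\xi\neq0$, then $\norm{f}_{\dot B^{-N/p'}_{p,1}}\leq C\norm{f}_{L^1(\diff x)}$ for $1<p<\infty$. In terms of the usual heat semigroup, this gives
\begin{equation}\label{stol}
\int_0^\infty t^{N/2p'}\norm{e^{t\Delta}\nu}_{L^p(\diff x)}\frac{\diff t}t\leq C|\nu|(\RR^N)
\end{equation}
for every finite vector measure $\nu$ satisfying the same Fourier condition. Indeed, take $f=e^{\epsilon\Delta}\nu$ and let $\epsilon\to0$.

Write $x=x'+x''\in V'\oplus V''$, where $V'$ is the span of $R$ and $V''$ is the fixed space of $G$. Let $n=\dim V'$. If $V''=\{0\}$, its Lebesgue measure is a unit point mass. We have $w_k(x)=w_k(x')$ and
$$h_t(x,y)=h_t'(x',y')\,g_t(x''-y''),$$
where $h_t'$ is the Dunkl heat kernel on $V'$ and $g_t$ is the Gaussian kernel on $V''$. Put
$$Q_tF(x)=e^{-|x'|^2/4t}P_tF(x'').$$

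We first show that $P_t-Q_t$ obeys \eqref{besovineq} without any condition on $F$. Subtracting the value of a kernel at the singular point is an idea familiar from $L^1$ Hardy inequalities \cite{BVS}. It works here because the weight has lower local dimension away from $V''$.

\begin{lem}\label{remainder}
For $1<p<\infty$ and every $F\in L^1(\mu_k;\CC^{l'})$,
$$\int_0^\infty t^{d/2p'}\norm{P_tF-Q_tF}_p\frac{\diff t}t\leq C\norm{F}_1.$$
\end{lem}

\begin{proof}
The kernel of $P_t-Q_t$ is $Z_t(x',y')g_t(x''-y'')$, where
\begin{align*}
Z_t(x',y')&=h'_t(x',y')-e^{-|x'|^2/4t}h'_t(0,y')\\
&=c\,t^{-\gamma-n/2}e^{-(|x'|^2+|y'|^2)/4t}\big(E_k(x',y'/2t)-1\big).
\end{align*}
Let $\omega(y')$ be the norm of $Z_1(\cdot,y')$ in $L^p(V',w_k\diff x')$. By scaling and Minkowski's inequality,
$$t^{d/2p'}\norm{P_tF-Q_tF}_p\leq C\int\omega(y'/\sqrt t)\,|F(y)|\diff\mu_k(y).$$

If $|y'|\leq1$, then \eqref{rosler} gives $|E_k(x',y'/2)-1|\leq|x'||y'|e^{|x'|/2}$, so $\omega(y')\leq C|y'|$.

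If $|y'|\geq1$, then $|\ip{\alpha}{y'}|\geq c|y'|$ for some root $\alpha$, because $R$ spans $V'$. By \eqref{heat}, $h_1'(\cdot,y')\leq C|y'|^{-2k_*}$, where $k_*=\min_\alpha k_\alpha>0$. This kernel has mass one, so its $L^p$ norm is at most $C|y'|^{-2k_*/p'}$. The other term of $Z_1$ has norm $Ce^{-|y'|^2/4}$. Hence $\omega(y')\leq C|y'|^{-2k_*/p'}$.

It follows that $\int_0^\infty\omega(y'/\sqrt t)\diff t/t$ is bounded uniformly in $y'$. Tonelli's theorem finishes the proof.
\end{proof}

The remaining term is controlled by a Euclidean heat flow. Using the measures in \eqref{rosler}, define
$$\nu=\int F(y)\lambda_y\diff\mu_k(y).$$
This is the dual intertwining operator applied to $F$. We have $|\nu|(\RR^N)\leq\norm{F}_1$, and the Euclidean Fourier transform $\widehat\nu$ is a constant multiple of $\DT F$.

\begin{lem}\label{trace}
For $1<p\leq2$ we have
$$t^{d/2p'}\norm{Q_tF}_p\leq Ct^{N/2p'}\norm{e^{t\Delta/2}\nu}_{L^p(\diff x)}.$$
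\end{lem}

\begin{proof}
For $x''\in V''$ the Dunkl kernel is the ordinary exponential, so
$$P_tF(x'')=c\int_{\RR^N}e^{-t|\xi|^2}\widehat\nu(\xi)\,e^{i\ip{x''}{\xi''}}w_k(\xi')\diff\xi.$$
Let $u_t=e^{t\Delta/2}\nu$, and let $\psi_t$ be the function on $V'$ whose Euclidean Fourier transform is $w_k(\xi')e^{-t|\xi'|^2/2}$. The last formula says that
$$P_tF|_{V''}=c\,g_{t/2}*\int_{V'}\psi_t(-x')\,u_t(x',\cdot)\diff x'.$$
Since $p\leq2$, the Hausdorff--Young inequality gives $\norm{\psi_t}_{L^{p'}(\diff x')}\leq Ct^{-\gamma-n/2p}$. By H\"older's inequality in $x'$,
$$\norm{P_tF}_{L^p(V'')}\leq Ct^{-\gamma-n/2p}\norm{u_t}_{L^p(\diff x)}.$$
The norm of $e^{-|x'|^2/4t}$ in $L^p(V',w_k\diff x')$ is $Ct^{(n+2\gamma)/2p}$. Therefore $\norm{Q_tF}_p\leq Ct^{-\gamma/p'}\norm{u_t}_{L^p(\diff x)}$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{besov}]
The measure $\nu$ satisfies the Fourier condition. So \eqref{besovineq} follows from Lemmas \ref{remainder} and \ref{trace} and from \eqref{stol}.

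Next let $q=d/(d-a)$ and choose $1<p<\min\{q,2\}$. The interpolation inequality $\norm{f}_{L^{q,1}}\leq C\norm{f}_p^{p/q}\norm{f}_\infty^{1-p/q}$ and ultracontractivity give
$$t^{a/2}\norm{P_tF}_{L^{q,1}}\leq Ct^{\frac a2-\frac d2(\frac1p-\frac1q)}\norm{P_{t/2}F}_p=Ct^{d/2p'}\norm{P_{t/2}F}_p.$$
The space $L^{q,1}$ is normable, so we may integrate against $\diff t/t$ and apply \eqref{besovineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{endpoint}]
Put $A^\dagger=(A^*A)^{-1}A^*$. This matrix is smooth away from $0$ and homogeneous of degree $-m$.

\textbf{Step 1: sufficiency.} Let $A$ be canceling, and put $W(\zeta)=A(\zeta)\CC^l$. This map is smooth by ellipticity. For $F=A(T)u$ we have $\DT F=i^mA\,\DT u$, so Theorem \ref{besov} applies to $F$. If $|\beta|=m-1$, then
$$\DT(T^\beta u)=-i|\xi|\,\xi^\beta A^\dagger(\xi)\,\DT(I_1F).$$
The multiplier is homogeneous of degree zero and smooth away from $0$. It is thus bounded on every $L^r(\mu_k)$ with $1<r<\infty$, and by real interpolation on $L^{q,1}(\mu_k)$. Hence $\norm{T^\beta u}_{L^{q,1}}\leq C\norm{F}_1$, which implies \eqref{vs}.

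\textbf{Step 2: necessity.} We follow the Euclidean argument of \cite{VS}. Suppose that \eqref{vs} holds, and that $e\neq0$ lies in $A(\xi)\CC^l$ for all $\xi\neq0$. By density, \eqref{vs} holds for Schwartz functions. Take $\phi\in C_c^\infty(\RR^N)$ equal to $1$ near $0$, and define Schwartz functions $u_j$ by
$$\DT u_j(\xi)=i^{-m}\big(\phi(\xi/j)-\phi(j\xi)\big)A^\dagger(\xi)e.$$
Since $AA^\dagger e=e$, we have $\norm{A(T)u_j}_1\leq2|e|\norm{\DT^{-1}\phi}_1$.

Fix $\beta$ with $|\beta|=m-1$. By \eqref{vs}, a subsequence of $T^\beta u_j$ converges weakly in $L^q(\mu_k)$ to some $v$. The function $-i\xi^\beta A^\dagger(\xi)e$ is homogeneous of degree $-1$, and it is locally $\mu_k$-integrable because $d>1$. Testing against Schwartz functions shows that it is the Dunkl transform of $v$. So $v$ is non-zero and homogeneous of degree $1-d$. Then $|v|^q\mu_k$ is a non-zero, finite, dilation-invariant measure with no atom at the origin, which is impossible.

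Finally, the gradient corresponds to $l=1$ and $A(\xi)=\xi$. This symbol is elliptic, and it is canceling exactly when $N\geq2$.
\end{proof}

\section{Comparison with the usual gradient}

The inequality $\norm{\nabla f}_2\leq\norm{\nabla_kf}_2$ was proved in \cite{V}, where its validity for other exponents was left open.

\begin{prop}
For every root system, every positive multiplicity and every $p\in(1,\infty)\setminus\{2\}$, there is $f\in C_c^\infty(\RR^N)$ with $\norm{\nabla_kf}_p<\norm{\nabla f}_p$.
\end{prop}

\begin{proof}
Choose a smooth $1$-periodic function $\Theta$ with
$$c_\Theta:=\int_0^1|\Theta'|^{p-2}\Theta'\diff t<0.$$
Such a function exists. The step function equal to $2$ on a third of the period and to $-1$ elsewhere has mean zero, and it gives the value $(2^{p-1}-2)/3\neq0$. We smooth it, change its sign if necessary, and take it as $\Theta'$.

Take a non-zero $\chi\in C_c^\infty(\Ch)$ with $\chi\geq0$, a function $\phi\in C_c^\infty(\Ch)$ equal to $1$ near the support of $\chi$, and a unit vector $e\in\Ch$. On the support of $\chi$ we have $\nabla\phi=0$ and $\nabla_k\phi=b$, where $b(x)=\Suma k_\alpha\alpha/\ip{\alpha}{x}$. Note that $\ip{b}{e}>0$ there. Put
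$$f=\phi+L\epsilon\,\chi\,\Theta(\ip{e}{x}/\epsilon).$$
For fixed $L$, both gradients of the second term equal $L\chi\Theta'(\ip{e}{x}/\epsilon)e+O(\epsilon)$, uniformly and with support in a fixed compact set. As $\epsilon\to0$, the difference $\norm{\nabla_kf}_p^p-\norm{\nabla f}_p^p$ therefore tends to
$$c_0+\int_{\{\chi>0\}}\int_0^1\Big(|L\chi\Theta'(t)e+b|^p-|L\chi\Theta'(t)|^p\Big)\diff t\diff\mu_k,$$
where $c_0$ does not depend on $L$. Divided by $L^{p-1}$, this tends to
$$p\,c_\Theta\int\chi^{p-1}\ip{b}{e}\diff\mu_k<0$$
as $L\to\infty$. It remains to take $L$ large and then $\epsilon$ small.
\end{proof}

\end{document}
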